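\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\Mf}{\mathcal M_f(X)}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\epsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Entropy Density and the Irregular Set]{Entropy Density and the Topological Pressure of the Irregular Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thompson proved that, for a map with specification, the irregular set of a continuous function is empty or has full topological pressure. We show that no orbit tracing hypothesis is needed. It suffices that invariant measures can be approximated by ergodic ones with no loss of entropy at any fixed scale. For expansive maps and $C^\infty$ maps this is the usual entropy density of ergodic measures. It also follows, for arbitrary continuous maps, from the approximate product property and from either form of average shadowing. Under this hypothesis, the points which are irregular for all non-trivial functions at once have full pressure, and we compute the pressure of every saturated set. The reference to a fixed scale cannot be dropped: we construct a system of positive entropy whose ergodic measures of maximal entropy are dense and whose irregular points have zero entropy.
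\end{abstract}
\maketitle

Let $f$ be a continuous map of a compact metric space $(X,d)$, and let $\Mf$ be its simplex of invariant probability measures. The irregular set of $\varphi\in C(X)$ is
\[
\widehat X_\varphi:=\Big\{x\in X:\ \frac1n\sum_{i=0}^{n-1}\varphi(f^ix)\text{ diverges}\Big\}.
\]
It is empty if $\int\varphi\,d\mu$ is the same for all $\mu\in\Mf$. Otherwise we call $\varphi$ \emph{non-trivial}. Thompson \cite{Th} proved that if $f$ has specification and $\varphi$ is non-trivial, then $\widehat X_\varphi$ has full topological pressure for every continuous potential. This extended results on entropy due to Pesin and Pitskel \cite{PP}, Barreira and Schmeling \cite{BS}, and Chen, K\"upper and Shu \cite{CKS}.

Later work has weakened the way in which orbit segments may be joined. Full entropy or pressure is known under almost specification \cite{Th2}, under the gluing orbit property \cite{LV}, for shifts with a non-uniform structure \cite{ZC}, and for systems approximated by subsystems with some form of specification \cite{GPS,HT,HTWZ}. Gelfert, Pacifico and Sanhueza \cite{GPS} record as open the case of the asymptotic average shadowing property. Assuming the almost product property and uniform separation, Pfister and Sullivan \cite{PS2} found the entropy of the set of points whose empirical measures have a prescribed limit set (see \cite{PC} for pressure). Under the same two assumptions, Tian \cite{Ti} showed that the \emph{completely irregular set}
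\[
\widehat X_{\rm all}:=\bigcap\{\widehat X_\varphi:\ \varphi\text{ is non-trivial}\}
\]
has full pressure. All of these results rest on concatenating orbits.

A standard consequence of specification and its relatives is that ergodic measures are entropy dense \cite{PS1}. It is natural to ask whether this property of $\Mf$ is by itself responsible for the size of the irregular set. We answer this question. The answer is yes for asymptotically entropy expansive maps, and in particular for subshifts and $C^\infty$ maps. It is no in general (theorem \ref{counter}). It is yes for every continuous map once entropy density is required at each fixed scale (theorem \ref{main}). This last hypothesis follows from a weak gluing property which includes the approximate product property and the (asymptotic) average shadowing property. In particular we settle the question from \cite{GPS}, and we remove uniform separation from Tian's theorem. We also obtain the pressure of every saturated set without uniform separation (theorem \ref{saturated}).

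The idea of the proof is that an ergodic measure close to $\frac12(\mu'+\mu'')$ has already done the concatenating for us. Its typical orbits consist of long stretches resembling $\mu'$ and long stretches resembling $\mu''$, and starting in a stretch of the first kind costs only a bounded factor in measure. We repeat this infinitely often. The main point is to control the measure of Bowen balls at all intermediate times, uniformly in the approximating measure.

Definitions are collected in \S1. The results are stated in \S2, where they are reduced to one lower bound, which is proved in \S3. We verify the hypothesis for several classes of maps in \S4, give the counterexample in \S5, and treat suspension flows in \S6.

\section{Preliminaries}
We assume that $X$ has diameter at most $1$. We write $S_n\varphi=\sum_{i<n}\varphi\circ f^i$, $d_n(x,y)=\max_{i<n}d(f^ix,f^iy)$ and $\Var(\varphi,\eps)=\sup\{|\varphi(x)-\varphi(y)|:d(x,y)<\eps\}$. The open and closed $d_n$-balls are $B_n(x,\eps)$ and $\overline B_n(x,\eps)$. The space $\M(X)$ of Borel probability measures carries the metric
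\[
D(\mu,\nu)=\sup\Big\{\int g\,d\mu-\int g\,d\nu:\ g\text{ is $1$-Lipschitz}\Big\}\le1,
\]
which induces the weak-$*$ topology. Since $D$ comes from a norm, the distance to a convex set is a convex function. The segment joining $\mu$ and $\nu$ is denoted by $[\mu,\nu]$.

Let $\delta_{x,n}=\frac1n\sum_{i<n}\delta_{f^ix}$. The set $V(x)$ of limit points of this sequence is a \emph{continuum}, that is, a non-empty compact connected set, in $\Mf$. The \emph{saturated set} of a continuum $K\subset\Mf$ is $G_K=\{x:V(x)=K\}$.

\subsection{Topological pressure}
For $Z\subset X$ and $\psi\in C(X)$, put
\[
m(Z,s,\eps)=\lim_{N\to\infty}\inf\sum_i\exp\Big(-sn_i+\sup_{B_{n_i}(x_i,\eps)}S_{n_i}\psi\Big),
\]
where the infimum runs over countable covers of $Z$ by balls $B_{n_i}(x_i,\eps)$ with $n_i\ge N$. Then $P_Z(\psi,\eps)=\inf\{s:m(Z,s,\eps)=0\}$ and $P_Z(\psi)=\lim_{\eps\to0}P_Z(\psi,\eps)$. These quantities are monotone and countably stable in $Z$, and $P_X(\psi)=\sup_\mu(h_\mu+\int\psi\,d\mu)$ is the classical pressure, which may be infinite \cite{Pe,Wa}. The entropy of $Z$ is $P_Z(0)$.

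\subsection{Entropy density and gluing}
Ergodic measures are \emph{entropy dense} if every $\mu\in\Mf$ is a limit of ergodic measures $\nu_j$ with $\liminf h_{\nu_j}\ge h_\mu$. A \emph{continuity partition} for $\mu$ is a finite Borel partition whose cells have $\mu$-null boundaries. Such partitions exist with arbitrarily small diameter. We write $h_\mu(\xi)$ for the entropy of $f$ with respect to $\mu$ and $\xi$.

\begin{definition}
Let $\cD\subset\Mf$ be convex and non-empty. We say that $f$ has \emph{scalewise entropy density on $\cD$} if for every $\mu\in\cD$, every continuity partition $\xi$ for $\mu$ and every $\gamma>0$, there is an ergodic $\nu\in\cD$ with
\[
D(\nu,\mu)<\gamma\quad\text{and}\quad h_\nu(\xi)>h_\mu(\xi)-\gamma .
\]
When $\cD=\Mf$ we omit the words `on $\cD$'.
\end{definition}

For $\cU\subset\M(X)$, let $N(\cU,n,\eps)$ be the largest cardinality of an $(n,\eps)$ separated subset of $\{x:\delta_{x,n}\in\cU\}$. Following \cite{PS2}, put
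\[
s(\mu,\eps)=\inf_{\cU}\limsup_{n\to\infty}\frac1n\log N(\cU,n,\eps),
\]
where $\cU$ runs over the neighbourhoods of $\mu$. The \emph{uniform separation property} of \cite{PS2} implies the following condition, which is all that we use.
\begin{itemize}
\item[(US)] For every $\gamma>0$ there is $\eps>0$ such that $s(\nu,\eps)\ge h_\nu-\gamma$ for all ergodic $\nu$.
\end{itemize}
Expansive maps and asymptotically entropy expansive maps have uniform separation \cite[Theorem 3.1]{PS2}. The latter class contains all $C^\infty$ maps of compact manifolds \cite{Bu}.

\begin{definition}\label{glue}
The map $f$ has the \emph{mean gluing property} if for every $\theta>0$ there are arbitrarily large $n$ for which the following holds. Given $M\ge1$ and $x_1,\dots,x_M\in X$, there are $z\in X$ and integers $0=t_1<\dots<t_M$ such that $n\le t_{i+1}-t_i\le(1+\theta)n$ and
\[
\sum_{i=1}^M\sum_{j=0}^{n-1}d(f^{t_i+j}z,f^jx_i)\le\theta nM .
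\]
\end{definition}

\subsection{Entropy at a fixed scale}
To avoid the boundaries of partitions, we observe orbits with a little noise. Entropies of this kind go back to Ghys, Langevin and Walczak \cite{GLW}.

A \emph{channel} is a finite family $\alpha=(\alpha_a)_{a\in A}$ of strictly positive continuous functions on $X$ with sum $1$. Given $\sigma\in\M(X)$, choose $x$ with law $\sigma$, and then choose symbols $W_0,W_1,\ldots\in A$ independently, $W_i$ having law $\alpha(f^ix)$. Let $\tilde\sigma$ be the joint law on $X\times A^{\mathbb N_0}$ and $\sigma^\alpha$ the law of the output $(W_i)$. Thus
\begin{equation}\label{output}
\sigma^\alpha[w_0\dots w_{n-1}]=\int\prod_{i<n}\alpha_{w_i}(f^ix)\,d\sigma(x).
\end{equation}
The map $\sigma\mapsto\tilde\sigma$ is affine and continuous, and it intertwines $f$ with $T=f\times\text{shift}$. If $\sigma$ is ergodic then so is $\tilde\sigma$, because it is a factor of the product of $\sigma$ with a Bernoulli shift. Let $H_\alpha=-\sum_a\alpha_a\log\alpha_a\in C(X)$. For $\mu\in\Mf$ define
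\[
I(\mu,\alpha)=h(\mu^\alpha)-\int H_\alpha\,d\mu ,
\]
where $h(\mu^\alpha)$ is the entropy of the shift. This is the rate of mutual information between the orbit and the output.

We write $W^n=(W_0,\dots,W_{n-1})$, and $\xi^n$ for the $\xi$-itinerary of length $n$. We use two standard facts. The first is Fano's inequality: if two random words in $A^n$ differ in an expected proportion at most $t\le\frac12$ of their places, then the conditional entropy of either given the other is at most $n\omega(t)$, where
\[
\omega(t)=-t\log t-(1-t)\log(1-t)+t\log\#A .
\]
The second is Misiurewicz's estimate (see the proof of \cite[Theorem 8.6]{Wa}), applied to the measures $\sigma_j^\alpha$. If $n_j\to\infty$ and $\frac1{n_j}\sum_{i<n_j}f^i_*\sigma_j\to\nu$, then $\nu$ is invariant and
\begin{equation}\label{mis}
\limsup_{j\to\infty}\frac1{n_j}H_{\sigma_j}(W^{n_j})\le h(\nu^\alpha).
\end{equation}

\begin{lemma}\label{basic}
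(a) The function $I(\cdot,\alpha)$ is affine and upper semi-continuous, takes values in $[0,\log\#A]$, and respects ergodic decomposition.

(b) Let $c_\nu(\xi,\alpha)=\inf_n\frac1nH_\nu(\xi^n\mid W^n)\ge0$. Given $\alpha$ and $\gamma>0$, every finite Borel partition $\xi$ of small enough diameter satisfies
\[
0\le I(\nu,\alpha)-h_\nu(\xi)+c_\nu(\xi,\alpha)\le\gamma\qquad\text{for all }\nu\in\Mf .
\]

(c) If $\xi$ is a continuity partition for $\mu\in\Mf$ and $\gamma>0$, there is a channel $\alpha$ with $|I(\nu,\alpha)-h_\nu(\xi)|<\gamma$ for all invariant $\nu$ near $\mu$.

(d) $\sup_\alpha I(\mu,\alpha)=h_\mu$.
\end{lemma}

\begin{proof}
Part (a) follows from the corresponding properties of entropy on $A^{\mathbb N_0}$, together with $H_\mu(W^n)\ge H_\mu(W^n\mid x)=n\int H_\alpha\,d\mu$.

For (b), the law of $W_0$ given a cell of $\xi$ is an average of $\alpha$ over that cell. By uniform continuity, $H_\nu(W_0\mid\xi)\le\int H_\alpha\,d\nu+\gamma$ for all $\nu$ when $\xi$ has small diameter. Hence $\frac1nH_\nu(W^n\mid\xi^n)$ lies between $\int H_\alpha\,d\nu$ and $\int H_\alpha\,d\nu+\gamma$. Now divide the identity
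\[
H_\nu(W^n)=H_\nu(\xi^n)+H_\nu(W^n\mid\xi^n)-H_\nu(\xi^n\mid W^n)
\]
by $n$ and let $n\to\infty$, noting that $H_\nu(\xi^n\mid W^n)$ is subadditive.

For (c), take $A=\xi$ and $t\le\frac12$ with $2\omega(t)<\gamma$. By regularity of $\mu$ and Urysohn's lemma, there is a channel with $\sum_{C\in\xi}\int_{\operatorname{int}C}\alpha_C\,d\mu>1-t$. The integrand is lower semi-continuous, so the inequality persists for $\nu$ near $\mu$. For such $\nu$, the symbol $W_i$ differs from the cell of $f^ix$ with probability less than $t$. Fano's inequality gives $|h(\nu^\alpha)-h_\nu(\xi)|\le\omega(t)$ and $\int H_\alpha\,d\nu\le H_\nu(W_0\mid\xi)\le\omega(t)$.

Part (d) follows from (b) and (c).
\end{proof}

We say that a convex set $\cD\subset\Mf$ is \emph{$\alpha$-dense} if every $\mu\in\cD$ is a limit of ergodic measures $\nu_j\in\cD$ with $I(\nu_j,\alpha)\to I(\mu,\alpha)$. By upper semi-continuity, it is enough to have $\liminf I(\nu_j,\alpha)\ge I(\mu,\alpha)$.

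\begin{lemma}\label{equiv}
The map $f$ has scalewise entropy density on $\cD$ if and only if $\cD$ is $\alpha$-dense for every channel $\alpha$.
\end{lemma}

\begin{proof}
The `if' part follows from lemma \ref{basic}(c). Conversely, fix $\mu\in\cD$, $\alpha$ and $\gamma$, and take a continuity partition $\xi$ for $\mu$ as in lemma \ref{basic}(b). Choose ergodic $\nu_j\in\cD$ with $\nu_j\to\mu$ and $\liminf h_{\nu_j}(\xi)\ge h_\mu(\xi)$. For each $n$, the law of $(\xi^n,W^n)$ is continuous in $\nu$ at $\mu$. So $c_\nu(\xi,\alpha)$ is upper semi-continuous at $\mu$, and
\[
\liminf I(\nu_j,\alpha)\ge h_\mu(\xi)-c_\mu(\xi,\alpha)\ge I(\mu,\alpha)-\gamma .
\]
A diagonal argument finishes the proof.
\end{proof}

\section{Results}

\begin{theorem}\label{main}
Suppose that $f$ has scalewise entropy density and is not uniquely ergodic. Then
\[
P_{\widehat X_{\rm all}}(\psi)=P_X(\psi)\qquad\text{for all }\psi\in C(X).
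\]
In particular, every set $\widehat X_\varphi$ is empty or has full pressure.

If $f$ has scalewise entropy density only on $\cD$, and $\mu\mapsto\int\varphi\,d\mu$ is not constant on $\cD$, then $P_{\widehat X_\varphi}(\psi)\ge\sup_{\mu\in\cD}(h_\mu+\int\psi\,d\mu)$.
\end{theorem}

\begin{theorem}\label{criteria}
Each of the following implies scalewise entropy density.

(a) The mean gluing property. This holds if $f$ has specification, the approximate product property, the average shadowing property, or the asymptotic average shadowing property.

(b) Entropy density of ergodic measures together with {\rm(US)}.
\end{theorem}

So theorem \ref{main} contains \cite[Theorem 2.1]{Th}. Its relative part is the analogue of the variant in \cite{Th} where specification is assumed only on a subset. It does not formally contain that variant, in which the shadowing point may lie outside the subset. The next result shows that (US) cannot be deleted from (b), even if we ask only for the entropy of the largest irregular set.

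\begin{theorem}\label{counter}
There is a continuous map of a compact metric space, with finite positive topological entropy, whose ergodic measures of maximal entropy are dense in $\Mf$, and for which $\bigcup_{\varphi\in C(X)}\widehat X_\varphi$ is non-empty and has zero entropy.
\end{theorem}

We deduce theorem \ref{main} from a formula for all saturated sets.

\begin{theorem}\label{saturated}
Suppose that $f$ has scalewise entropy density on $\cD$. Let $K\subset\cD$ be a continuum, and let $U$ be an open set with positive measure for some member of $\cD$. Then for all $\psi\in C(X)$,
\begin{align*}
P_{G_K\cap U}(\psi)=P_{G_K}(\psi)&=\lim_{\eps\to0}\inf_{\mu\in K}\Big(s(\mu,\eps)+\int\psi\,d\mu\Big)\\
&=\sup_\alpha\inf_{\mu\in K}\Big(I(\mu,\alpha)+\int\psi\,d\mu\Big).
\end{align*}
If $K$ is a single point, or if {\rm(US)} holds, this value is $\inf_{\mu\in K}(h_\mu+\int\psi\,d\mu)$.
\end{theorem}

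Thus the formula of Pfister and Sullivan follows from entropy density and uniform separation alone. Without (US) the last assertion can fail even under specification; see \S\ref{cube}. Related scale-dependent formulae for metric mean dimension appear in \cite{JLY}.

\begin{corollary}\label{cor}
(a) If $f$ has scalewise entropy density and the level set $X_{\varphi,a}=\{x:\frac1nS_n\varphi(x)\to a\}$ is non-empty, then
\[
P_{X_{\varphi,a}}(\psi)=\sup\Big\{h_\mu+\int\psi\,d\mu:\ \mu\in\Mf,\ \int\varphi\,d\mu=a\Big\}.
\]

(b) If ergodic measures are merely dense in $\Mf$, then $G_K\ne\emptyset$ for every continuum $K\subset\Mf$. In particular, every invariant measure has a generic point.
\end{corollary}

Part (a) extends the variational principle of Takens and Verbitskiy \cite{TV}. The two properties in (b) have previously been derived side by side from tracing or closing properties; see \cite{Si,GK}. All the lower bounds come from the following theorem, in which the channel is fixed.

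\begin{theorem}\label{lower}
Let $\cD$ be $\alpha$-dense, let $K\subset\cD$ be a continuum, and let $U$ be an open set with positive measure for some member of $\cD$. Then $G_K\cap U\ne\emptyset$ and
\[
P_{G_K\cap U}(\psi)\ge\inf_{\mu\in K}\Big(I(\mu,\alpha)+\int\psi\,d\mu\Big).
\]
\end{theorem}

The upper bounds need no hypothesis on $f$. The first part of the next lemma is the usual covering argument, as in \cite{PS2}.

\begin{lemma}\label{upper}
(a) For compact $C\subset\Mf$, the set $Z=\{x:V(x)\cap C\ne\emptyset\}$ satisfies
\[
P_Z(\psi,2\eps)\le\sup_{\mu\in C}\Big(s(\mu,\eps)+\int\psi\,d\mu\Big)+\Var(\psi,2\eps).
\]

(b) Given $\eps,\gamma>0$, there is a channel $\alpha$ such that $s(\mu,\eps)\le I(\mu,\alpha)+\gamma$ for all $\mu\in\Mf$. In particular $s(\mu,\eps)\le h_\mu$.
\end{lemma}

\begin{proof}
(a) Let $t$ exceed the supremum. Cover $C$ by finitely many open sets $\cU$, each with numbers $a,b$ such that $a+b<t$, $N(\cU,n,\eps)\le e^{an}$ for large $n$, and $\int\psi\,d\sigma<b$ for $\sigma\in\cU$. For each $\cU$ and each $n\ge N$, take the balls $B_n(x,2\eps)$ centred on a maximal $(n,\eps)$ separated subset of $\{x:\delta_{x,n}\in\cU\}$. These balls cover $Z$. At exponent $t+\Var(\psi,2\eps)$, those belonging to $\cU$ contribute at most $\sum_{n\ge N}e^{(a+b-t)n}$, which tends to $0$.

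(b) Take a continuous partition of unity $(\beta_a)_{a\in A}$ whose supports have diameter less than $\eps$. Choose $t\le\frac12$ with $\omega(t)<\gamma$, and put $\alpha_a=(1-t)\beta_a+t/\#A$. Let $\sigma$ be uniform on an $(n,\eps)$ separated set $E$. The output of $\alpha$ can be coupled with the output of $\beta$ so that they differ at each place with probability at most $t$. The first $n$ outputs of $\beta$ determine $x\in E$, so $H_\sigma(x\mid W^n)\le n\gamma$. Therefore
\[
\log\#E=H_\sigma(x)\le H_\sigma(W^n)-\int S_nH_\alpha\,d\sigma+n\gamma .
\]
If $s(\mu,\eps)>-\infty$, choose $(n_j,\eps)$ separated sets $E_j$ with $n_j\to\infty$, such that $\max_{x\in E_j}D(\delta_{x,n_j},\mu)\to0$ and $\liminf\frac1{n_j}\log\#E_j\ge s(\mu,\eps)$. The result follows from \eqref{mis}.
\end{proof}

\begin{proof}[Proof of theorem \ref{saturated}]
Lemma \ref{upper}(a), applied to each $C=\{\mu\}$ with $\mu\in K$, bounds $P_{G_K}(\psi)$ by the limit in the statement. This limit exists because $s(\mu,\eps)$ is monotone in $\eps$. By lemma \ref{upper}(b) it is at most the supremum over $\alpha$. By lemma \ref{equiv} and theorem \ref{lower}, that supremum is at most $P_{G_K\cap U}(\psi)$. So all four quantities agree.

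The case of a single point follows from lemma \ref{basic}(d). Under (US), lemma \ref{upper}(b) gives for each $\gamma>0$ a channel $\alpha$ with
\begin{equation}\label{us}
h_\nu\le I(\nu,\alpha)+2\gamma
\end{equation}
for all ergodic $\nu$. By ergodic decomposition this holds for all invariant $\nu$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Fix $\mu\in\Mf$ and $t\in(0,1)$, and let $K=(1-t)\mu+t\Mf$. The integral of a non-trivial function is not constant on $K$, so $G_K\subset\widehat X_{\rm all}$. Since $I(\cdot,\alpha)$ is affine and non-negative, theorem \ref{saturated} gives
\[
P_{\widehat X_{\rm all}}(\psi)\ge(1-t)\Big(I(\mu,\alpha)+\int\psi\,d\mu\Big)-t\|\psi\|
\]
for every $\alpha$. Let $t\to0$, and take the supremum over $\alpha$ and $\mu$. For the relative statement, given $\mu\in\cD$, choose $\nu\in\cD$ with $\int\varphi\,d\nu\ne\int\varphi\,d\mu$ and use $K=[\mu,(1-t)\mu+t\nu]$.
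\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
In (a), the level set contains $G_{\{\mu\}}$ whenever $\int\varphi\,d\mu=a$, which gives the lower bound. The upper bound is lemma \ref{upper} with $C=\{\mu:\int\varphi\,d\mu=a\}$. For (b), apply theorem \ref{lower} to the channel with one symbol, for which $I\equiv0$.
\end{proof}

\section{Proof of theorem \ref{lower}}
Fix $\alpha$ and $\psi$, and write $\Pi(\mu)=I(\mu,\alpha)+\int\psi\,d\mu$. Fix $s<\inf_K\Pi$ and $\gamma>0$. Choose $\eps>0$ such that
\begin{equation}\label{scale}
d(x,y)\le\eps\quad\Longrightarrow\quad\alpha_a(y)\ge e^{-\gamma}\alpha_a(x)\ \text{ for all }a\in A .
\end{equation}
This scale stays fixed for the whole construction. We repeatedly use the maximal inequality: if $\nu$ is invariant and $u\ge0$, then $\nu\{\sup_n\frac1nS_nu>t\}\le\frac1t\int u\,d\nu$.

\subsection{Ergodic theorems that are uniform in the measure}

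\begin{lemma}\label{uniform}
Let $T$ be a continuous map of a compact metric space $Y$. Let $\mu',\mu''$ be ergodic, and let $\nu_j$ be invariant measures converging to $\mu=\frac12(\mu'+\mu'')$. Given an open set $\mathcal O\supset[\mu',\mu'']$ in $\M(Y)$ and $\eta>0$, there is $L$ such that for all large $j$,
\[
\nu_j\{y:\ \delta_{y,n}\in\mathcal O\text{ for all }n\ge L\}>1-\eta .
\]
\end{lemma}

\begin{proof}
Normalise the diameter of $Y$ to be at most $1$. Let $C=[\mu',\mu'']$, and choose $r>0$ so that $\mathcal O$ contains the $2r$-neighbourhood of $C$. By Birkhoff's theorem there is $l$ such that the continuous function $u(y)=D(\delta_{y,l},C)$ has $\int u\,d\mu<r\eta$. Then $\int u\,d\nu_j<r\eta$ for large $j$. So, outside a set of $\nu_j$-measure less than $\eta$, we have $\frac1nS_nu\le r$ for all $n$. The measure $\delta_{y,n}$ is within $l/n$ of $\frac1n\sum_{i<n}\delta_{T^iy,l}$. By convexity,
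\[
D(\delta_{y,n},C)\le\frac1nS_nu(y)+\frac ln ,
\]
and any $L>l/r$ will do.
\end{proof}

The next proposition is the heart of the proof. It is essential that $L$ does not depend on $j$. The comparison with a Markov approximation and with conditioning on an infinite tail is borrowed from Algoet and Cover's proof of the Shannon--McMillan--Breiman theorem \cite{AC}.

\begin{proposition}\label{key}
Let $\mu',\mu''$ be ergodic with $\Pi(\mu')>s$ and $\Pi(\mu'')>s$, and let $\mu=\frac12(\mu'+\mu'')$. Let $\nu_j\in\Mf$ satisfy $\nu_j\to\mu$ and $I(\nu_j,\alpha)\to I(\mu,\alpha)$. Given $r,\eta>0$, there is $L$ such that for all large $j$, the set of $x$ which satisfy
\[
D(\delta_{x,n},[\mu',\mu''])<r\quad\text{and}\quad\nu_j(\overline B_n(x,\eps))\le e^{S_n\psi(x)-n(s-4\gamma)}
\]
for all $n\ge L$ has $\nu_j$-measure greater than $1-\eta$.
\end{proposition}

\begin{proof}
We work on $X\times A^{\mathbb N_0}$. Define
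\[
J^m(w)=-\log\frac{\mu^\alpha[w_0\dots w_m]}{\mu^\alpha[w_1\dots w_m]},\qquad J_j(w)=-\log\nu_j^\alpha(w_0\mid w_1,w_2,\dots).
\]
The function $J^m$ is continuous because $\alpha$ is positive. We have $\int J^m\,d\mu^\alpha\to h(\mu^\alpha)$ as $m\to\infty$, and $\int J_j\,d\nu_j^\alpha=h(\nu_j^\alpha)\to h(\mu^\alpha)$ as $j\to\infty$. Choose $B>0$ such that
\[
t\le\gamma+B(e^{-t}-1+t)\qquad\text{for all }t\in\mathbb R,
\]
and fix $m$ with $\int J^m\,d\mu^\alpha-h(\mu^\alpha)<\gamma\eta/(3B)$. We discard three sets, each of $\tilde\nu_j$-measure less than $\eta/3$.

\emph{First set.} Let $g=J^m-J_j$ and $u=e^{-g}-1+g\ge0$. Conditioning on $w_1,w_2,\dots$ and using $\sum_ae^{-J^m(aw_1w_2\dots)}=1$, we find $\int e^{-g}\,d\nu_j^\alpha\le1$. So for large $j$,
\[
\int u\,d\nu_j^\alpha\le\int g\,d\nu_j^\alpha<\frac{\gamma\eta}{3B}.
\]
By the maximal inequality, outside a set of measure less than $\eta/3$ we have $S_nu\le n\gamma/B$ for all $n$. Since $g\le\gamma+Bu$, this gives
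\begin{equation}\label{e1}
S_nJ_j\ge S_nJ^m-2\gamma n\qquad\text{for all }n\ge1 .
\end{equation}

\emph{Second set.} By the chain rule, $e^{-S_nJ_j(w)}$ is the conditional probability of $w_0\dots w_{n-1}$ given $w_n,w_{n+1},\dots$. Conditioning on this tail shows that $\nu_j^\alpha[w_0\dots w_{n-1}]\,e^{S_nJ_j(w)}$ has integral at most $1$. Take $L$ with $\sum_{n\ge L}e^{-\gamma n}<\eta/3$. By Markov's inequality, outside a set of measure less than $\eta/3$,
\begin{equation}\label{e2}
\nu_j^\alpha[w_0\dots w_{n-1}]\le e^{\gamma n-S_nJ_j(w)}\qquad\text{for all }n\ge L .
\end{equation}

\emph{Third set.} Consider the continuous function
\[
F(x,w)=J^m(w)+\log\alpha_{w_0}(x)+\psi(x).
\]
By Gibbs' inequality, $\int J^m\,d(\mu')^\alpha\ge H_{\mu'}(W_0\mid W_1,\dots,W_m)\ge h((\mu')^\alpha)$. Hence $\int F\,d\tilde\mu'\ge\Pi(\mu')>s$, and likewise for $\mu''$. So the measures on $X\times A^{\mathbb N_0}$ which give $F$ integral greater than $s$, and whose first marginal is at distance less than $r$ from $[\mu',\mu'']$, form an open set containing $[\tilde\mu',\tilde\mu'']$. Apply lemma \ref{uniform} to $\tilde\nu_j$, increasing $L$ if necessary. For large $j$, outside a set of measure less than $\eta/3$,
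\begin{equation}\label{e3}
S_nF(x,w)>ns\quad\text{and}\quad D(\delta_{x,n},[\mu',\mu''])<r\qquad\text{for all }n\ge L .
\end{equation}

Now let $(x,w)$ avoid the three sets, and let $n\ge L$. By \eqref{output} and \eqref{scale},
\[
\nu_j^\alpha[w_0\dots w_{n-1}]\ge\nu_j(\overline B_n(x,\eps))\,e^{-\gamma n}\prod_{i<n}\alpha_{w_i}(f^ix).
\]
Combining this with \eqref{e1}, \eqref{e2} and \eqref{e3} gives
\[
\nu_j(\overline B_n(x,\eps))\le e^{4\gamma n-S_nF(x,w)+S_n\psi(x)}\le e^{S_n\psi(x)-n(s-4\gamma)} .
\]
The conclusions involve only $x$, and the first marginal of $\tilde\nu_j$ is $\nu_j$.
\end{proof}

\subsection{Two lemmas on weak-$*$ convergence}

\begin{lemma}\label{transport}
Let $\lambda,\mu,\nu_j\in\M(X)$ satisfy $\lambda\le c\mu$ and $\nu_j\to\mu$. If $\cU$ is an open set containing $\lambda$, then for all large $j$ there is $\lambda'\in\cU$ with $\lambda'\le2c\,\nu_j$.
\end{lemma}

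\begin{proof}
Approximate $d\lambda/d\mu$ in $L^1(\mu)$ by a continuous function $g$ with $0\le g\le c$, so closely that $\int g\,d\mu>\frac12$ and $g\mu/\int g\,d\mu\in\cU$. Take $\lambda'=g\nu_j/\int g\,d\nu_j$.
\end{proof}

\begin{lemma}\label{open}
(a) The function $(x,\lambda)\mapsto\lambda(\overline B_n(x,\eps))$ is upper semi-continuous on $X\times\M(X)$.

(b) If $\mathcal W\subset X\times\M(X)$ is open and $t\in\mathbb R$, then the set of $\lambda$ with $\lambda\{x:(x,\lambda)\in\mathcal W\}>t$ is open.
\end{lemma}

\begin{proof}
(a) If $(x_j,\lambda_j)\to(x,\lambda)$ and $\eps'>\eps$, then $\overline B_n(x_j,\eps)\subset\overline B_n(x,\eps')$ for large $j$. So $\limsup\lambda_j(\overline B_n(x_j,\eps))\le\lambda(\overline B_n(x,\eps'))$. Let $\eps'$ decrease to $\eps$.

(b) Given such a $\lambda$, choose a compact set $E$ with $\lambda(E)>t$ and $E\times\{\lambda\}\subset\mathcal W$. There are open sets $O\supset E$ and $\cU\ni\lambda$ with $O\times\cU\subset\mathcal W$. Every $\lambda'$ near $\lambda$ lies in $\cU$ and has $\lambda'(O)>t$.
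\end{proof}

\subsection{Construction of the measure $\lambda$}
As in \cite{Si,PS2}, since $K$ is a continuum, there is a sequence $\kappa_k\in K$ with limit set $K$ and $D(\kappa_k,\kappa_{k+1})\to0$. For $k\ge1$, choose an ergodic $\mu_k\in\cD$ with $\Pi(\mu_k)>s$ and $D(\mu_k,\kappa_k)<1/k$.

Take $\nu\in\cD$ with $\nu(U)>0$. Approximating $(1-t)\kappa_1+t\nu$ for a small $t>0$, we find an ergodic $\nu_0\in\cD$ with $\Pi(\nu_0)>s$ and $\nu_0(U)>0$. Let $\lambda_0$ be $\nu_0$ conditioned on $U$, so that $\lambda_0\le c\nu_0$ with $c=1/\nu_0(U)$. Let $\cU_0$ be a closed neighbourhood of $\lambda_0$ all of whose members give $U$ measure greater than $\frac12$.

Once $\nu_{k-1}$ has been defined, we say that $x$ is \emph{$(k,n)$-good for $\lambda\in\M(X)$} if
\[
D(\delta_{x,n},[\nu_{k-1},\mu_k])<\frac1k\quad\text{and}\quad\lambda(\overline B_n(x,\eps))<e^{S_n\psi(x)-n(s-5\gamma)} .
\]
By lemma \ref{open}(a), this is an open condition on $(x,\lambda)$. For $k\ge1$ we construct $\nu_k$, $\lambda_k\in\M(X)$, an integer $L_k$ and a closed neighbourhood $\cU_{k-1}$ of $\lambda_{k-1}$, with the following properties.
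\begin{enumerate}
\item The measure $\nu_k\in\cD$ is ergodic, $\Pi(\nu_k)>s$, and $D(\nu_k,\frac12(\nu_{k-1}+\mu_k))<1/k$.
\item We have $\lambda_k\le4^kc\,\nu_k$, and $\lambda_k$ lies in the interior of $\cU_{k-1}$.
\item The points which are $(k,n)$-good for $\lambda_k$ for all $n\ge L_k$ have $\lambda_k$-measure greater than $1-2^{-k}$.
\item If $k\ge2$, then $L_k>L_{k-1}$ and $\cU_{k-1}\subset\cU_{k-2}$. Moreover, for every $\lambda\in\cU_{k-1}$, the points which are $(k-1,n)$-good for $\lambda$ for all $L_{k-1}\le n<L_k$ have $\lambda$-measure greater than $1-2^{-(k-1)}$.
\end{enumerate}

Suppose that the earlier stages are complete. The measure $\mu=\frac12(\nu_{k-1}+\mu_k)$ lies in $\cD$, so there are ergodic $\nu^{(j)}\in\cD$ with $\nu^{(j)}\to\mu$ and $I(\nu^{(j)},\alpha)\to I(\mu,\alpha)$. We make three choices, in this order.

First, apply proposition \ref{key} to this sequence with $r=1/k$ and $\eta=8^{-k}/c$. Choose $L_k\ge L$ with $e^{\gamma L_k}>4^kc$, and with $L_k>L_{k-1}$ if $k\ge2$.

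Second, if $k\ge2$, choose $\cU_{k-1}$ to satisfy (4). This is possible by (2) and (3) at stage $k-1$ and lemma \ref{open}(b), since only finitely many $n$ are involved.

Third, choose $j$ large and put $\nu_k=\nu^{(j)}$. Then (1) holds because $\Pi(\mu)>s$. Since $\lambda_{k-1}\le2\cdot4^{k-1}c\,\mu$, lemma \ref{transport} provides $\lambda_k$ satisfying (2). The exceptional set of proposition \ref{key} has $\lambda_k$-measure less than $4^kc\,\eta=2^{-k}$. Outside it, for $n\ge L_k$,
\[
\lambda_k(\overline B_n(x,\eps))\le4^kc\,e^{S_n\psi(x)-n(s-4\gamma)}<e^{S_n\psi(x)-n(s-5\gamma)} .
\]
This proves (3) and completes the induction.

The sets $\cU_k$ are compact, non-empty and nested. Fix $\lambda\in\bigcap_k\cU_k$.

\subsection{End of the proof}
Let $Z$ be the set of $x\in U$ which are $(k,n)$-good for $\lambda$ whenever $k\ge3$ and $L_k\le n<L_{k+1}$. By (4) and the choice of $\cU_0$,
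\[
\lambda(Z)>\frac12-\sum_{k\ge3}2^{-k}=\frac14 .
\]

We check that $Z\subset G_K$. By (1), the numbers $e_k=D(\nu_k,\kappa_k)$ satisfy
\[
e_k\le\frac12e_{k-1}+\frac12D(\kappa_{k-1},\kappa_k)+\frac{3}{2k},
\]
so $e_k\to0$. Thus the whole segment $[\nu_{k-1},\mu_k]$ lies within $o(1)$ of $\kappa_k$. For $x\in Z$ it follows that $\max_{L_k\le n<L_{k+1}}D(\delta_{x,n},\kappa_k)\to0$, and so $V(x)=K$.

Finally we apply the distribution principle, as in \cite{TV,Th}. Let $\eps'\le\eps/2$, and cover $Z$ by balls $B_i=B_{n_i}(x_i,\eps')$ with $n_i\ge L_3$. We may assume that each $B_i$ contains a point $z_i\in Z$. Then $B_i\subset\overline B_{n_i}(z_i,\eps)$, and so
\[
\sum_i\exp\Big(-(s-5\gamma)n_i+\sup_{B_i}S_{n_i}\psi\Big)\ge\sum_i\lambda(\overline B_{n_i}(z_i,\eps))\ge\lambda(Z)>\frac14 .
\]
Hence $P_{G_K\cap U}(\psi)\ge s-5\gamma$. As $s<\inf_K\Pi$ and $\gamma>0$ were arbitrary, theorem \ref{lower} is proved. \qed

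\section{Examples}
The first three subsections prove theorem \ref{criteria}.

\subsection{Properties which imply mean gluing}
The \emph{approximate product property} \cite{PS1} says that for every $\theta>0$ and all large $n$, any sequence $(x_i)$ admits $z$ and $t_i$ with $t_1=0$ and $n\le t_{i+1}-t_i\le(1+\theta)n$, such that for each $i$ we have $d(f^{t_i+j}z,f^jx_i)>\theta$ for at most $\theta n$ values of $j<n$. It clearly implies mean gluing. It follows from specification, from almost specification, from the gluing orbit property, and from transitivity together with shadowing; see \cite{Su}.

The \emph{asymptotic average shadowing property} says that if the Ces\`aro means of $d(fy_k,y_{k+1})$ tend to $0$, then so do those of $d(f^kz,y_k)$ for some $z$. Suppose that mean gluing fails for some $\theta$. Then for each large $n$ there is a finite string of orbit segments of length $n$ which no orbit follows with average error at most $\theta$. Concatenate these strings in order of increasing $n$. The jumps have density zero, but every orbit has average error greater than $\theta$ at the end of each string. So asymptotic average shadowing fails.

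The \emph{average shadowing property} says that for each $\theta>0$ there is $\delta>0$ with the following property. If $d(fy_k,y_{k+1})$ has average less than $\delta$ on all sufficiently long intervals, then some $z$ has $\limsup\frac1N\sum_{k<N}d(f^kz,y_k)<\theta$. For $n>2/\delta$, apply this to the periodic repetition of a string of segments of length $n$. At least one period is followed with average error less than $\theta$, which gives mean gluing.

\subsection{Mean gluing implies scalewise entropy density}
Entropy density under the approximate product property is due to Pfister and Sullivan \cite{PS1}. Density of ergodic measures for surjective maps with asymptotic average shadowing is proved in \cite{BJK}. We need to keep track of the scale, and we do so by gluing randomly chosen segments.

Fix $\mu\in\Mf$ and a channel $\alpha$. Since $H_\alpha$ is continuous, lemma \ref{equiv} reduces the problem to finding ergodic measures $\nu'$ arbitrarily close to $\mu$ with $h((\nu')^\alpha)$ almost as large as $h(\mu^\alpha)$.

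Let $\theta>0$ be small, and take $n$ from definition \ref{glue} with $\log(n+1)\le\theta n$. Let $x_1,x_2,\dots$ be independent with law $\mu$. As $\mathbb E\,\delta_{x_i,n}=\mu$, the law of large numbers gives $R$ with
\begin{equation}\label{lln}
\mathbb E\,D\Big(\frac1R\sum_{i=1}^R\delta_{x_i,n},\mu\Big)<\theta .
\end{equation}
Let $\tau:X\to X$ be a Borel map with finite range and $d_n(\tau x,x)<\theta$. For $M$ a multiple of $R$, apply definition \ref{glue} to $\tau x_1,\dots,\tau x_M$, making one choice for each possible list. We obtain a random point $z$ and random times $t_i$ with
\begin{equation}\label{trace}
\sum_{i=1}^M\sum_{j<n}d(f^{t_i+j}z,f^jx_i)\le2\theta nM .
\end{equation}
Put $t_{M+1}=t_M+n$ and $N=\lfloor(1+\theta)nM\rfloor$, so that $nM\le t_{M+1}\le N$. Let $\sigma_M$ be the law of $z$, and let $\nu$ be a limit point of $\frac1N\sum_{i<N}f^i_*\sigma_M$ as $M\to\infty$.

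\emph{The entropy of $\nu^\alpha$.} Let $W^N$ be the output of $z$, and let $W^{(i)}\in A^n$ be the output of $x_i$. The words $W^{(i)}$ are independent, and each has entropy at least $nh(\mu^\alpha)$. Given the points $x_i$, couple $W_{t_i+j}$ with $W^{(i)}_j$ optimally, independently for different pairs $(i,j)$. By \eqref{trace}, the expected proportion of disagreements is at most
\[
\theta'=2\sqrt\theta+\max\{\|\alpha(x)-\alpha(y)\|_1:\ d(x,y)\le\sqrt\theta\},
\]
which tends to $0$ with $\theta$. The vector $(t_i)$ takes at most $(n+1)^M$ values. So Fano's inequality gives
\[
nMh(\mu^\alpha)\le H_{\sigma_M}(W^N)+M\log(n+1)+nM\omega(\theta').
\]
By \eqref{mis},
\begin{equation}\label{entnu}
h(\nu^\alpha)\ge\frac{h(\mu^\alpha)-\theta-\omega(\theta')}{1+\theta}.
\end{equation}

\emph{The ergodic components of $\nu$.} Divide $[0,t_{M+1})$ into the intervals $\Delta_b=[t_{bR+1},t_{(b+1)R+1})$, $0\le b<M/R$. Their lengths lie between $Rn$ and $(1+\theta)Rn$. Let $e_b$ be the distance from $\mu$ to the empirical measure of $z$ over $\Delta_b$. On average over $b$, the gaps contribute at most $\theta$ to $\mathbb E\,e_b$, the errors \eqref{trace} at most $2\theta$, and \eqref{lln} at most $\theta$. Put $e(k)=e_b$ for $k\in\Delta_b$, and $e(k)=1$ for $k\ge t_{M+1}$. Then
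\[
\mathbb E\,\frac1N\sum_{k<N}e(k)\le\theta+4\theta(1+\theta)\le7\theta .
\]
A time window cuts at most two of the intervals $\Delta_b$, so convexity gives
\[
D(\delta_{f^iz,l},\mu)\le\frac1l\sum_{k=i}^{i+l-1}e(k)+\frac{4Rn}l .
\]
Average over $i<N$, take expectations and let $M\to\infty$. This yields $\int D(\delta_{y,l},\mu)\,d\nu(y)\le7\theta+4Rn/l$. Letting $l\to\infty$, we see that the ergodic components $\nu_y$ of $\nu$ satisfy $\int D(\nu_y,\mu)\,d\nu(y)\le7\theta$.

The components at distance at least $\sqrt\theta$ from $\mu$ have total mass at most $7\sqrt\theta$. So some component $\nu'$ has
\[
D(\nu',\mu)<\sqrt\theta\quad\text{and}\quad h((\nu')^\alpha)\ge h(\nu^\alpha)-7\sqrt\theta\log\#A .
\]
Together with \eqref{entnu}, this proves theorem \ref{criteria}(a). \qed

\subsection{Entropy density with uniform separation}
Let $\xi$ be a continuity partition for $\mu$, and let $\gamma>0$. By \eqref{us} and lemma \ref{basic}(b), there is a continuity partition $\zeta$ for $\mu$ which refines $\xi$ and satisfies $h_\nu\le h_\nu(\zeta)+3\gamma$ for all invariant $\nu$. Take ergodic $\nu_j\to\mu$ with $\liminf h_{\nu_j}\ge h_\mu$. The function
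\[
\nu\mapsto h_\nu(\zeta)-h_\nu(\xi)=\inf_n\frac1nH_\nu(\zeta^n\mid\xi^n)
\]
is upper semi-continuous at $\mu$. Hence
\[
\liminf h_{\nu_j}(\xi)\ge h_\mu-3\gamma-\big(h_\mu(\zeta)-h_\mu(\xi)\big)\ge h_\mu(\xi)-3\gamma .
\]
This proves theorem \ref{criteria}(b). \qed

\subsection{Beyond specification}
For an asymptotically entropy expansive map, our hypothesis depends only on the simplex $\Mf$ and the entropy function on it. Any proof of entropy density therefore yields theorems \ref{main} and \ref{saturated}. This applies to hereditary $\mathcal B$-free shifts, such as the square-free shift \cite{KKK}, and to the minimal and proximal shifts of \cite{CKKK}. It also applies to every asymptotically entropy expansive map for which all potentials in some dense linear subspace of $C(X)$ have unique equilibrium states, since this implies entropy density \cite{Co}.

The relative statements apply when $X_1\subset X_2\subset\cdots$ are compact invariant sets on each of which $f$ has scalewise entropy density. One takes $\cD=\bigcup_i\M_f(X_i)$.

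\subsection{The role of the scale in theorem \ref{saturated}}\label{cube}
The shift on $[0,1]^{\mathbb N_0}$ has specification. Let $\beta$ be the uniform Bernoulli measure on $\{0,1\}^{\mathbb N_0}$, and let $p_j\to\beta$ be periodic measures on $\{0,1\}^{\mathbb N_0}$. For $j\ge3$, let $\mu_j$ be the image of $p_j\times\beta$ under the injective map $(x,y)\mapsto(1-\frac1j)x+\frac1jy$. Then $K=\{\beta\}\cup\bigcup_j[\mu_j,\mu_{j+1}]$ is a continuum on which the entropy is identically $\log2$.

If $\xi$ is obtained by cutting finitely many coordinates into non-degenerate intervals, then $h_{\mu_j}(\xi)=h_{p_j}(\xi)=0$ for large $j$. By lemma \ref{basic}(b), $\inf_KI(\cdot,\alpha)=0$ for every $\alpha$. So $G_K$ has entropy $0$, although $\inf_Kh_\mu=\log2$.

\section{Entropy density alone does not suffice}
We prove theorem \ref{counter}. The approximating measures will carry their entropy at smaller and smaller scales.

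\subsection{Construction of the system}
Let $\Omega$ be the space of arrays $(x_{r,c})$ of zeros and ones, with rows $r\ge1$ and columns $c\ge0$. Give it the metric $d(x,y)=\sum2^{-(r+c+1)}|x_{r,c}-y_{r,c}|$, and let $f$ be the left shift. A \emph{word} is a finite block of consecutive columns. The map $\pi_k$ replaces all rows after the $k$th by zeros, so $d(x,\pi_kx)\le2^{-k}$.

By the Jewett--Krieger theorem \cite{Kr}, there is a uniquely ergodic subshift $S\subset\{0,1\}^{\mathbb N_0}$ whose invariant measure is mixing and has entropy $h\in(0,\log2)$. Choose rational probability vectors $p^j=(p^j_1,\dots,p^j_{j-1})$, $j\ge2$, so that every finitely supported rational probability vector occurs infinitely often.

We define uniquely ergodic sets $X_j\subset\Omega$, with invariant measures $m_j$, whose arrays vanish after row $j$. Let $X_1=\{0\}$. Given $X_1,\dots,X_{j-1}$, choose an integer $b_j\ge j^2$ such that
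\[
D(\delta_{x,n},m_i)<1/j\qquad\text{for all }i<j,\ x\in X_i,\ n\ge b_j/j .
\]
Choose $N_j\ge j^2b_j$ so that each non-zero $N_jp^j_i$ is an integer at least $b_j$. For each $i$ with $p^j_i>0$, take a word $u_i$ of length $N_jp^j_i$ occurring in $X_i$. Let $w_j$ be the concatenation of the words $u_i0^{b_j}$. We call these blocks $0^{b_j}$ the \emph{buffers} of $w_j$.

Let $O_j$ be the periodic orbit of $w_jw_jw_j\cdots$. Let $X_j$ consist of the arrays obtained by writing an element of $S$ in row $j$ of a point of $O_j$. Then $X_j$ is conjugate to $O_j\times S$. A mixing system is disjoint from a periodic one, so $X_j$ is uniquely ergodic, with entropy $h$. Finally, put
\[
X=\overline{\textstyle\bigcup_jX_j},\qquad C=\overline{\operatorname{conv}}\{m_j:j\ge1\}.
\]

\begin{lemma}\label{near}
For $j\ge2$ we have $D(m_j,\sum_ip^j_im_i)\le4/j$. Moreover, $D(\delta_{y,n},C)\le5/j$ for all $y\in X_j$ and $n\ge b_j$.
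\end{lemma}

\begin{proof}
Erasing row $j$ moves points by at most $2^{-j}\le1/j$, so we may work in $O_j$ at this cost. If two arrays share their first $l$ columns, their empirical measures at time $l$ are within $1/l$. So a stretch of an orbit in $O_j$ which has length at least $b_j/j$ and reads a word of $X_i$, $i<j$, has empirical measure within $2/j$ of $m_i$. The buffers occupy a proportion at most $1/j$ of $w_j$, and the first claim follows.

For the second claim, cut the first $n$ columns at the ends of the buffers. Each piece is a word of some $X_i$ with $i<j$, the buffers being words of $X_1$. Only the two outermost pieces can be shorter than $b_j/j$, and such short pieces occupy a proportion at most $2/j$.
\end{proof}

\begin{lemma}\label{alt}
For every $x\in X$ and $k\ge1$, there is $a\ge0$ such that one of the following holds.

(i) $\pi_kf^ax\in\pi_kX_j$ for some $j$.

(ii) There are pairs $(n,j)$, with $j$ arbitrarily large, such that the first $n$ columns of $\pi_kf^ax$ occur in $\pi_kO_j$ at a place which covers a whole buffer of $w_j$.
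\end{lemma}

\begin{proof}
If $\pi_kx$ is eventually zero, then (i) holds with $j=1$. Otherwise choose $a$ so that $y=\pi_kf^ax$ has a non-zero first column. By the definition of $X$, the first $n$ columns of $y$ occur in some $\pi_kX_j$. Let $j(n)$ be the least such $j$. If $j(n)$ does not tend to infinity, then (i) holds by compactness.

Suppose that $j(n)\to\infty$. Take any $n$ such that $j=j(n)>k$ and the $n$th column of $y$ is non-zero. The first $n$ columns of $y$ occur in $\pi_kX_j=\pi_kO_j$, and this occurrence neither begins nor ends in a buffer. By minimality of $j$, it does not lie inside a single $u_i$. So it covers a whole buffer.
\end{proof}

\subsection{Proof of theorem \ref{counter}}
Let $Y_k$ be the set of points satisfying (ii) for some $a$. In (ii) we have $n\ge b_j\ge j^2$. The word of length $n$ is determined by $j$, by the choice of one of the fewer than $j$ buffers of $w_j$, and by the position of that buffer in the word. So there are at most $n^3$ such words of length $n$.

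Suppose that $2^{1-k}<\eps$. Arrays which agree in the first $k$ rows of the first $n+k$ columns lie in a common ball $B_n(\cdot,\eps)$. For fixed $a$, the points satisfying (ii) are therefore covered by at most $2^{ka}n^3$ balls of length $n+a-k$ for each $n\ge N$, however large $N$ is. Since $\sum_nn^3e^{-tn}<\infty$ for every $t>0$, countable stability gives
\begin{equation}\label{zero}
P_{Y_k}(0,\eps)\le0\qquad\text{whenever }2^{1-k}<\eps .
\end{equation}
In the same way, the points satisfying (i) form a set of entropy at most $h$ at scale $\eps$, because $X_j$ has at most $e^{n(h+o(1))}$ words of length $n$. Thus $X$ has topological entropy $h$, and $m_j$ has maximal entropy for every $j\ge2$.

Next let $\nu$ be an ergodic measure on $X$, let $x$ be generic for $\nu$, and fix $k$. In case (i), $\nu$ and $m_j$ have the same image under $\pi_k$, so $D(\nu,C)\le2^{1-k}$. In case (ii), $\delta_{f^ax,n}$ is within $2^{-k}+1/n$ of $\delta_{y,n}$ for some $y\in X_j$, and lemma \ref{near} gives $D(\nu,C)\le2^{-k}$. As $k$ is arbitrary, $\nu\in C$. Hence $\Mf=C$. By lemma \ref{near} and the choice of the vectors $p^j$, the measures $m_j$ with $j\ge2$ are dense in $\Mf$.

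Since $m_1\ne m_2$, corollary \ref{cor}(b) shows that irregular points exist. If $x$ is irregular for some $\varphi$, then $\delta_{x,n}$ diverges, and so $\delta_{\pi_kx,n}$ diverges for all large $k$. This excludes (i), because $X_j$ is uniquely ergodic. Therefore
\[
\bigcup_\varphi\widehat X_\varphi\subset\bigcup_{l\ge1}\bigcap_{k\ge l}Y_k ,
\]
and the right-hand side has zero entropy by \eqref{zero}. \qed

\section{Application to Suspension Flows}
Let $f$ be a homeomorphism, let $\rho:X\to(0,\infty)$ be continuous, and let $\Psi$ be the suspension flow on the space $X_\rho$. For $\Phi\in C(X_\rho)$, put $\varphi(x)=\int_0^{\rho(x)}\Phi(x,t)\,dt$. We quote the following facts from \cite[\S5]{Th}. None of them uses specification.
\begin{itemize}
\item The integrals of $\Phi$ against $\Psi$-invariant probability measures are the ratios $\int\varphi\,d\mu/\int\rho\,d\mu$ with $\mu\in\Mf$.
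\item The time averages of $\Phi$ converge at $(x,t)$ if and only if $S_n\varphi(x)/S_n\rho(x)$ converges.
\item If $f$ has finite entropy, then $h_{top}(\Psi)$ is the root $\beta$ of $P_X(-\beta\rho)=0$.
\item If $Z\subset X$ is Borel and $P_Z(-\beta\rho)=0$, then $\{(x,t):x\in Z\}$ has entropy at least $\beta$ for the flow.
\end{itemize}

\begin{theorem}
Let $f$ be a homeomorphism with finite entropy and scalewise entropy density. Suppose that $\int\Phi\,dm$ is not the same for all $\Psi$-invariant probability measures $m$. Then the points at which the time averages of $\Phi$ diverge form a set of entropy $h_{top}(\Psi)$.
\end{theorem}

\begin{proof}
The hypothesis on $\Phi$ shows that $f$ is not uniquely ergodic. Let $Z$ be the Borel set on which $S_n\varphi/S_n\rho$ diverges. Suppose that $x\in\widehat X_{\rm all}$ and that the ratio converges to $a$ at $x$. Then $\frac1nS_n(\varphi-a\rho)(x)\to0$. By the definition of $\widehat X_{\rm all}$, the function $\varphi-a\rho$ has the same integral for all invariant measures, and this integral must be $0$. This contradicts the hypothesis on $\Phi$. So $\widehat X_{\rm all}\subset Z$, and theorem \ref{main} gives $P_Z(-\beta\rho)=P_X(-\beta\rho)=0$ for $\beta=h_{top}(\Psi)$. The facts above complete the proof.
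\end{proof}

\end{document}
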